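\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\vecc}{vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nul}{null}

\title{Unconditionally Stable Eigenvalue Swapping\\
in the Real and Generalized Real Schur Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

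\begin{document}
\maketitle

\begin{abstract}
Shao and Xu recently proved that a Givens-based variant of the Bai--Demmel
algorithm swaps two $2\times2$ blocks of a real Schur form stably, provided
that the blocks are neither too nonnormal nor too close to each other. We
show that neither hypothesis is needed: the same algorithm is stable for every
input, with a smaller constant. We then treat the two problems that they left
open. A short finishing step preserves the real parts of the eigenvalues
exactly, and the imaginary parts to within one rounding error, at no cost in
stability. For the generalized real Schur form we give a new direct algorithm
and prove that it is stable for every input, with separately small backward
errors in the two matrices. The algorithms use working precision only and need
no iteration or rejection test.
\end{abstract}

\section{Introduction}
Consider a matrix
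\[
A=\begin{bmatrix}A_{11}&A_{12}\\0&A_{22}\end{bmatrix}
\]
in real Schur form. Each diagonal block is either a scalar or a
\emph{standard} $2\times2$ block, by which we mean that its diagonal entries
agree and its off-diagonal entries have a negative product. The swapping
problem asks for an orthogonal similarity that exchanges the spectra of the two
blocks. Any reordering of a larger Schur form is a sequence of such swaps. They
are needed in aggressive early deflation~\cite{BBM}, in Krylov--Schur
restarts~\cite{Ste02} and in Riccati solvers~\cite{Laub}. The analogous
operation on a pencil $(A,B)$ drives the rational QZ method~\cite{SCMV}.

The first methods used shifted QR or QZ steps~\cite{Ste76,VD}. Stable methods
are known when one block is a scalar~\cite{CMVW,Sai,VD}, so the difficulty lies
with two $2\times2$ blocks. Direct methods~\cite{BD,PN} solve the Sylvester
equation
\begin{equation}\label{eq:syl}
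A_{11}X-XA_{22}=A_{12}
\end{equation}
and compute an orthonormal basis of the range of $[-X^\top,I]^\top$; see also
\cite{BVD}, and \cite{Kag,KP} for pencils. A small residual in \eqref{eq:syl}
does not imply a small backward error~\cite{Hig93}. The LAPACK routines
\texttt{xLAEXC} and \texttt{xTGEX2} therefore test each swap and may reject
it, and Camps et al.~\cite{CMVV} add iterative refinement.

The best a priori result that we know of is due to Shao and Xu. They solve
\eqref{eq:syl} by Gaussian elimination with complete pivoting (GECP) and then
apply four Givens rotations in a pivoted order. In the next statement $\uu$ is
the unit roundoff, and the error is that of Definition~\ref{def:err} below.

\begin{theorem}[{Shao and Xu~\cite[Theorem 4.2]{SX}}]\label{thm:SX}
Suppose that in each of the two standard blocks the moduli of the off-diagonal
entries differ by a factor of at most $\uu^{-1}$. Then the error of their
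algorithm is at most $c(\epsilon_r,\epsilon_s)\uu$. Here $c$ is a polynomial
with positive coefficients and $c(0,0)=78456+39936\sqrt2$, the number
$\epsilon_r\|A\|$ is the norm of the residual of the computed solution of
\eqref{eq:syl}, and $\epsilon_s\ge0$ depends on the singular values of that
solution.
\end{theorem}

Neither $\epsilon_r$ nor $\epsilon_s$ is bounded in general. To obtain an
$O(\uu)$ bound, \cite[Corollary 4.3]{SX} also assumes that
$\operatorname{sep}(A_{11},A_{22})$ exceeds roughly
$10^5\uu\|A\|_{\mathrm F}$. Shao and Xu close with two open problems: swapping
with small relative errors in the eigenvalues, and provably stable swapping in
the generalized real Schur form. We prove the following.
\begin{itemize}
\item The error of the Shao--Xu algorithm is at most $5\cdot10^4\uu$ for
\emph{all} pairs of standard blocks, even if their eigenvalues coincide
(Theorem~\ref{thm:main}).
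\item After a simple finishing step, a swap changes no real part of an
eigenvalue, and changes imaginary parts by relative amounts of at most $\uu$
(Theorem~\ref{thm:eig}). Hence every reordering of a real Schur form can be
carried out stably and with accurate eigenvalues (Corollary~\ref{cor:all}).
\item A new direct algorithm swaps $2\times2$ blocks of a real pencil with
backward errors $O(\uu)\|A\|$ and $O(\uu)\|B\|$. It needs no assumption on
separation or conditioning (Theorem~\ref{thm:pencil}).
\end{itemize}

From \cite{SX} we take the error model and the analysis of the Givens
rotations. We also take the idea of following GECP step by step and exploiting
the signs in a standard block. The new ingredient is a structural description
of the residual, which makes perturbation theory for singular vectors
unnecessary. The pencil algorithm starts from an eigenvector, as the methods
of \cite{CMVW,VD} do for real eigenvalues and the perfect-shift steps of
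\cite{MVD} do for deflation. Its analysis keeps separate track of tiny
imaginary parts, in the spirit of complex-step differentiation~\cite{ST}.

Section~\ref{sec:prelim} collects notation and lemmas,
Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:main} states
the results. Section~\ref{sec:strategy} reduces the matrix case to one
proposition, which is proved in Section~\ref{sec:res}. Pencils are analyzed in
Section~\ref{sec:pencil}, and Section~\ref{sec:concl} concludes. The appendix
proves the auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We assume that each real arithmetic operation and square root has relative
error at most $\uu$, that scaling by a power of two is exact, and that no
overflow or underflow occurs. As in \cite{SX}, $\uu$ is smaller than a suitable
absolute constant, and $\gamma_k=(1-\uu)^{-k}-1$. All constants hidden in
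$O(\cdot)$ are absolute. We write $x\lessapprox y$ for $x\le(1+O(\uu))y$.
Moduli and inequalities of arrays are entrywise, and $\one$ is a vector of ones.
The spectral norm is $\|\cdot\|$, the largest modulus of an entry is
$\|\cdot\|_{\max}$, and $\sigma_1\ge\sigma_2$ denote singular values.

Let $\mathcal T_4$ be the set of real $4\times4$ block upper triangular
matrices with $2\times2$ blocks. Let $\mathcal S_4$ consist of those whose
diagonal blocks are standard. An orthogonal $Q$ \emph{swaps}
$A\in\mathcal T_4$ if $Q^\top AQ\in\mathcal T_4$ and its diagonal blocks are
similar to $A_{22}$ and $A_{11}$, in this order. A pair $(Q,Z)$ of orthogonal
matrices swaps a pencil $(A,B)$ if the same holds for $Q^\top(A,B)Z$, with
strict equivalence in place of similarity.

We use the following classical criterion~\cite{Kag,PN}. If
$A_{11}X-YA_{22}=A_{12}$, then
\begin{equation}\label{eq:crit}
A\begin{bmatrix}-X\\I\end{bmatrix}=\begin{bmatrix}-Y\\I\end{bmatrix}A_{22},
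\qquad [I,\ Y]\,A=A_{11}[I,\ X].
\end{equation}
Suppose that $B$ satisfies the same equation, and that the first two columns of
$Z$ and $Q$ span the ranges of $[-X^\top,I]^\top$ and $[-Y^\top,I]^\top$. Then
$(Q,Z)$ swaps $(A,B)$. For a single matrix take $Y=X$ and $Z=Q$.

\subsection{Auxiliary lemmas}
\begin{lemma}[{\cite[Theorem 9.4]{Hig02}}]\label{lem:gecp}
Let GECP be applied to a $4\times4$ system $Tx=c$, every zero pivot being
replaced by $\tau>0$. Let $S$ be the product $|\hat L||\hat U|$ of the moduli
of the computed factors, permuted back to the ordering of $T$. Then the
computed solution satisfies
\[
|T\hat x-c|\le\gamma_{12}S|\hat x|+\tau\|\hat x\|_\infty\one .
\]
\end{lemma}

The last term is absent from the cited theorem. It appears because replacing a
pivot adds $\tau$ to one entry of $\hat L\hat U$, and this happens at most once
in each row.

The next lemma concerns the pivoted Givens QR factorization, which is recalled
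in Section~\ref{sec:alg}. Its proof in \cite{SX} uses none of the hypotheses
of Theorem~\ref{thm:SX}.

\begin{lemma}[{\cite[Lemma 2.4 and Section 8]{SX}}]\label{lem:givens}
Let $\hat Q$ be computed by pivoted Givens QR from $[-\hat X^\top,I]^\top$.
There are a matrix $X$ and an orthogonal matrix $Q$, whose first two columns
span the range of $[-X^\top,I]^\top$, such that
\[
|x_{ij}-\hat x_{ij}|\le\gamma_6\bigl(5|\hat x_{ij}|+8\sigma_2(\hat X)\bigr),
\qquad
\|\hat Q-Q\|\le(64+45\sqrt2)\uu+O(\uu^2)\le128\uu .
\]
\end{lemma}

The finishing step rests on the following observation.

\begin{lemma}\label{lem:reset}
Let $N$ be a standard block with eigenvalues $\alpha\pm i\omega$, $\omega>0$.
Let $H^*$ be similar to $N+D$, where $D$ is diagonal and $\|D\|\le\epsilon$.
Suppose that $H=\left[\begin{smallmatrix}g&p\\q&g\end{smallmatrix}\right]$
satisfies $\|H-H^*\|_{\max}\le\epsilon$ and $|p|\ge|q|$. Put
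$p'=\pm\max\{|p|,\omega\}$, with the sign of $p$ (either sign if $p=0$), and
$q'=-\omega^2/p'$. Then $|g-\alpha|$, $|p-p'|$ and $|q-q'|$ are at most
$8\epsilon$.
\end{lemma}

\subsection{Complex arithmetic}
Complex products are evaluated with the usual four real products, reciprocals
as $\bar\zeta/|\zeta|^2$, and quotients by multiplying with the reciprocal. The
symbol $\la r,s\ra$ stands for a complex number or array whose modulus is
$O(r)$ and whose imaginary part is $O(s)$. Thus
\begin{equation}\label{eq:rules}
\la r,s\ra\pm\la r',s'\ra=\la r+r',s+s'\ra,\qquad
\la r,s\ra\la r',s'\ra=\la rr',rs'+r's\ra .
\end{equation}
In both operations the rounding error is $\uu$ times the symbol on the right.
We write $\hat\zeta\simeq\zeta$ if
$\hat\zeta-\zeta=\uu\la|\zeta|,|\Im\zeta|\ra$. Up to the size of the hidden
constants, $\simeq$ is an equivalence relation. It is preserved by reciprocals,
exact or computed. Replacing an operand in \eqref{eq:rules} by an equivalent
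one causes an error of the same form as a rounding error.

We call $z\in\mathbb C^n$, $n\le4$, \emph{normalized} if one of its entries
equals $1$ and $\|z\|_\infty=O(1)$. Its \emph{real span} is the range of
$[\Re z,\Im z]$.

\begin{lemma}\label{lem:norm}
Let $z$ be normalized and let $\phi=\|\Im z\|_\infty$.
\begin{enumerate}
\item[(1)] For every $\beta\in\mathbb C$ we have
$|\Im\beta|+|\beta|\phi=O(\|\Im(\beta z)\|_\infty)$.
\item[(2)] Let $\phi>0$, and let $z'$ and $\hat z$ both be of the form
$z+\uu\la1,\phi\ra$. Every vector $g=\uu\la1,\phi\ra$ equals $\Delta z'$ for
some real matrix $\Delta$ of norm $O(\uu)$. The orthogonal factor computed by
Householder QR from $[\Re\hat z,\Im\hat z]$ is within $O(\uu)$ of an orthogonal
matrix whose first two columns span the real span of $z'$.
\end{enumerate}
\end{lemma}

The imaginary part of a product may suffer cancellation. The next lemma charges
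the resulting error to either factor.

\begin{lemma}\label{lem:prod}
If $\hat\zeta\simeq\zeta\ne0$ and $\kappa\in\mathbb C$, then
$\fl(\kappa\hat\zeta)\simeq\tilde\kappa\zeta$ for some
$\tilde\kappa\simeq\kappa$.
\end{lemma}

\section{The swapping algorithms}\label{sec:alg}
Pivoted Givens QR~\cite{SX} acts on $[-X^\top,I]^\top$ as follows. If a largest
entry of $|X|$ lies in the first column, rotations in the row pairs $(1,2)$,
$(1,3)$, $(2,4)$, $(2,3)$ annihilate the entries $(2,1)$, $(3,1)$, $(4,2)$,
$(3,2)$, in this order. Otherwise, rotations in the row pairs $(1,2)$, $(1,4)$,
$(2,3)$, $(2,4)$ annihilate the entries $(2,2)$, $(4,2)$, $(3,1)$, $(4,1)$.

Steps 1 and 2 of Algorithm~\ref{alg:mat} are the Shao--Xu algorithm. We have
only specified what happens at an exactly zero pivot, where GECP is otherwise
undefined. Steps 3 and 4 finish the swap. In step 4 the roles of the two
off-diagonal entries are exchanged if $|q|>|p|$.

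\begin{algorithm}[ht]
\caption{Swapping two standard blocks}\label{alg:mat}
\begin{algorithmic}[1]
\Require $A\in\mathcal S_4$.
\State Form $T=I\otimes A_{11}-A_{22}^\top\otimes I$ and solve
$T\vecc X=\vecc A_{12}$ by GECP, breaking ties arbitrarily. Replace any zero
pivot by $\tau=\uu|a_{12}a_{21}|/\|T\|_{\max}$.
\State Compute $Q$ from $[-X^\top,I]^\top$ by pivoted Givens QR.
\State Form $Q^\top AQ$ and discard its $(2,1)$ block. Apply a similarity by two
plane rotations that equalizes the diagonal entries within each diagonal block.
\State Let $\left[\begin{smallmatrix}g&p\\q&g\end{smallmatrix}\right]$, with
$|p|\ge|q|$, be the new block that corresponds to the old block
$\left[\begin{smallmatrix}\alpha&n\\n'&\alpha\end{smallmatrix}\right]$.
Overwrite $g\gets\alpha$, then $p\gets\pm\max\{|p|,\sqrt{|nn'|}\}$ keeping its
sign, then $q\gets nn'/p$. Do this for both blocks.
\end{algorithmic}
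\end{algorithm}

For pencils we use the LAPACK convention for a complex pair:
\begin{equation}\label{eq:std}
B_{22}=\diag(b_1,b_2)\text{ is nonsingular, and }B_{22}^{-1}A_{22}
\text{ has nonreal eigenvalues.}
\end{equation}
Algorithm~\ref{alg:pen} computes vectors $z$ and $y$ such that $Az$ and $Bz$ are
multiples of $y$. Their real spans are the two deflating subspaces. These
vectors can be almost real, so their imaginary parts must be accurate on their
own scale. Complete pivoting and repeated normalization achieve this. We write
$A_t$ and $B_t$ for the first two rows of $A$ and $B$. For $d\ne0$ we define
\[
\nul(d,e)=\begin{cases}(-e/d,\ 1),&|e|\le|d|,\\(1,\ -d/e),&|e|>|d|.\end{cases}
\]
Comparisons of complex moduli need only be correct up to rounding errors.

\begin{algorithm}[ht]
\caption{Swapping two blocks of a real pencil}\label{alg:pen}
\begin{algorithmic}[1]
\Require $A,B\in\mathcal T_4$ satisfying \eqref{eq:std}.
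\State Scale $A$ and $B$ by powers of two so that
$\|A\|_{\max},\|B\|_{\max}\in(\frac12,1]$. Form $G=B_{22}^{-1}A_{22}$. Permute
the last two rows and columns of the pencil so that $|g_{12}|\ge|g_{21}|$.
\State Set $g=\sqrt{-g_{12}g_{21}}$. Let $h$ be the point of $[-g,g]$ nearest to
$(g_{11}-g_{22})/2$, and let $\omega_0=\max\{\sqrt{(g-h)(g+h)},\,\uu g\}$. Set
$\lambda_0=g_{11}-h+i\omega_0$ if $|g_{11}|\le|g_{22}|$, and
$\lambda_0=g_{22}+h+i\omega_0$ otherwise. Set $\nu=(-h+i\omega_0)/g_{12}$ and
$v=[1,\nu]^\top$.
\State If $|\lambda_0|\le1$, set $\lambda=\lambda_0$ and
$w=[b_1,b_2\nu]^\top$. Otherwise exchange the names of $A$ and $B$, and set
$\lambda=1/\lambda_0$ and $w=[b_1\lambda_0,b_2\lambda_0\nu]^\top$, evaluating
$\Im(\lambda_0\nu)$ as $g_{22}\Im\nu$. With $\chi=b_2\nu/b_1$, set
$(\zeta,w')=(w_1,[1,\chi]^\top)$ if $|\chi|\le1$, and
$(\zeta,w')=(w_2,[1/\chi,1]^\top)$ otherwise.
\State Form $K=A_{11}-\lambda B_{11}$ and $c=(A_{12}-\lambda B_{12})v$. Permute
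the first two rows, and the first two columns, of the pencil so that
$|k_{11}|=\|K\|_{\max}$. Set $l=k_{21}/k_{11}$, $d=k_{22}-lk_{12}$ and
$e=c_2-lc_1$. If $k_{11}$ or $d$ is zero, replace it by $\uu$ before using it.
\State Set $(\xi_2,\beta_2)=\nul(d,e)$, $f=k_{12}\xi_2+c_1\beta_2$ and
$(\xi_1,\beta_1)=\nul(k_{11},f)$. Set $x=[\xi_1,\beta_1\xi_2]^\top$,
$\kappa=\beta_1\beta_2$ and $z=[x^\top,\kappa v^\top]^\top$.
\State Form $p=B_tz$ and $q=A_tz$. If $|\Im\lambda|\le\|\Im z\|_\infty$, set
$[y_1,y_2]^\top=p$. Otherwise set
$[y_1,y_2]^\top=(\Im q-\Re\lambda\,\Im p)/\Im\lambda+i\Im p$.
\State Set $y_3=\kappa\zeta$. Divide $(y_1,y_2,y_3)$ by an entry of largest
modulus, setting that entry to exactly $1$, to obtain
$(\eta_1,\eta_2,\eta_3)$. Set $y=[\eta_1,\eta_2,\eta_3w'^\top]^\top$.
\State Compute $Z$ from $[\Re z,\Im z]$ and $Q$ from $[\Re y,\Im y]$ by
Householder QR. Undo the permutations.
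\end{algorithmic}
\end{algorithm}

\section{Main results}\label{sec:main}
We measure errors in the mixed forward--backward sense of Shao and Xu.

\begin{definition}[{\cite[Definition 4.1]{SX}}]\label{def:err}
The error $e(A,\hat Q,\theta)$ is the infimum of $\|\Delta A\|/\|A\|$ over all
$\Delta A\in\mathcal T_4$ such that $A+\Delta A$ is swapped by an orthogonal $Q$
with $\|\hat Q-Q\|\le\theta$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $A\in\mathcal S_4$, the matrix $\hat Q$ computed in steps 1 and 2 of
Algorithm~\ref{alg:mat} satisfies
\[
e(A,\hat Q,128\uu)\le5\cdot10^4\,\uu .
\]
In particular, the $(2,1)$ block of $\hat Q^\top A\hat Q$ has norm at most
$5.1\cdot10^4\,\uu\|A\|$.
\end{theorem}

The forward error here is that of Lemma~\ref{lem:givens}, as in \cite{SX}. The
constant in Theorem~\ref{thm:SX} always exceeds $1.3\cdot10^5$, so the new bound
is smaller also when the old hypotheses hold.

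A perturbation of size $\uu\|A\|$ can move the eigenvalues of a standard block
by about $\sqrt{\uu}\,\|A\|$, or make them real. The finishing step prevents
this.

\begin{theorem}\label{thm:eig}
For every $A\in\mathcal S_4$, the output of Algorithm~\ref{alg:mat} lies in
$\mathcal S_4$ and equals $\tilde Q^\top(A+\delta A)\tilde Q$. Here $\tilde Q$
is orthogonal and within $O(\uu)$ of the computed transformation, and
$\|\delta A\|=O(\uu)\|A\|$. If $A_{jj}$ has eigenvalues
$\alpha_j\pm i\omega_j$, then the output block in the other position has
eigenvalues
\[
\alpha_j\pm i\omega_j(1+\epsilon_j),\qquad|\epsilon_j|\le\uu .
\]
\end{theorem}

\begin{corollary}\label{cor:all}
Let $A$ be a real Schur form of any order. Any sequence of $N\le\uu^{-1}$
adjacent swaps can be performed so that the result is a real Schur form
orthogonally similar to $A+\delta A$, with
$\|\delta A\|_{\mathrm F}=O(N\uu)\|A\|_{\mathrm F}$. The eigenvalues appear in
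the prescribed order. Their real parts are unchanged, and their imaginary parts
have relative errors at most $\gamma_N$.
\end{corollary}

\begin{theorem}\label{thm:pencil}
Let $A,B\in\mathcal T_4$ satisfy \eqref{eq:std}, and let $\hat Q,\hat Z$ be
computed by Algorithm~\ref{alg:pen}. There are $\Delta A,\Delta B\in\mathcal T_4$
and orthogonal $Q,Z$ such that $(Q,Z)$ swaps $(A+\Delta A,B+\Delta B)$ and
\[
\|\Delta A\|=O(\uu)\|A\|,\qquad\|\Delta B\|=O(\uu)\|B\|,\qquad
\|\hat Q-Q\|+\|\hat Z-Z\|=O(\uu).
\]
In particular, the $(2,1)$ blocks of $\hat Q^\top A\hat Z$ and
$\hat Q^\top B\hat Z$ have norms $O(\uu)\|A\|$ and $O(\uu)\|B\|$.
\end{theorem}

Nothing is assumed about the leading pencil $(A_{11},B_{11})$. It may share
eigenvalues with the trailing pencil, and it may be singular.

\begin{remark}
The pivot rule matters for our proof. LAPACK's Sylvester solver
\texttt{xLASY2} enlarges all pivots below a threshold proportional to $\uu$
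times the norm of the diagonal blocks. Theorem~\ref{thm:main} does not cover
that rule.
\end{remark}

\begin{remark}
If the leading block of a pencil is a scalar, omit $l,d,e,\xi_2$ from
Algorithm~\ref{alg:pen} and set $\beta_2=1$ and $f=c_1$. The proof then applies
with the second row deleted. A scalar trailing block below a complex pair is
reduced to this case by transposing the pencil and reversing the order of its
rows and columns. Two scalar blocks are treated in \cite{CMVW}.
\end{remark}

\section{Strategy for the error analysis}\label{sec:strategy}
The results for matrices follow from one statement about the residual. It says
that, apart from a diagonal change of the two blocks, the residual is governed
by the \emph{smaller} singular value of $X$.

\begin{proposition}\label{prop:res}
Let $A\in\mathcal S_4$, let $\hat X$ be computed in step 1 of
Algorithm~\ref{alg:mat}, and let $X$ be given by Lemma~\ref{lem:givens}. Put
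$\bar\sigma=\max\{1,\sigma_2(X)\}$. Then
\begin{equation}\label{eq:form}
A_{11}X-XA_{22}-A_{12}=D_1X+XD_2+E,
\end{equation}
where $D_1$ and $D_2$ are diagonal and
\[
\|D_1\|+\|D_2\|\le131\,\uu\|A\|,\qquad
\|E\|\le4.8\cdot10^4\,\uu\,\bar\sigma\|A\| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $(F,F')=(0,E)$ if $\sigma_2(X)\le1$, and $(F,F')=(EX^{-1},0)$ otherwise.
Both matrices have norm at most $\|E\|/\bar\sigma$. By \eqref{eq:form}, $X$
solves the Sylvester equation \eqref{eq:syl} of
\[
\tilde A=\begin{bmatrix}A_{11}-D_1-F&A_{12}+F'\\0&A_{22}+D_2\end{bmatrix}.
\]
Hence the matrix $Q$ of Lemma~\ref{lem:givens} swaps $\tilde A$, and
$\|\tilde A-A\|\le48131\,\uu\|A\|$. The second claim follows by comparing
$\hat Q^\top A\hat Q$ with $Q^\top\tilde AQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
The leading block of $Q^\top\tilde AQ$ is similar to $A_{22}+D_2$. The last two
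rows of $Q^\top$ have the form $W^{-1}[I,\ X]$ with $WW^\top=I+XX^\top$. By
\eqref{eq:crit}, the trailing block is therefore $W^{-1}(A_{11}-D_1-F)W$. If
$F\ne0$, then with $\sigma_2=\sigma_2(X)$,
\[
\|W^{-1}FW\|\le\|W^{-1}\|\,\|E\|\,\|X^{-1}W\|
=\frac{\|E\|\sqrt{1+\sigma_2^{-2}}}{\sqrt{1+\sigma_2^2}}
=\frac{\|E\|}{\sigma_2}=O(\uu)\|A\| .
\]
So the trailing block is within $O(\uu)\|A\|$ of a matrix similar to
$A_{11}-D_1$.

Step 3 is backward stable. Indeed, the angle that equalizes the diagonal of a
block $H$ depends only on $h_{11}-h_{22}$ and $h_{12}+h_{21}$, and both are
computed with small relative error. After step 3 both blocks thus satisfy the
hypothesis of Lemma~\ref{lem:reset} with $\epsilon=O(\uu)\|A\|$, so step 4
changes them by $O(\uu)\|A\|$. The final block has diagonal entries $\alpha$,
and its off-diagonal entries have product $nn'(1+\delta_1)(1+\delta_2)$ with
$|\delta_1|,|\delta_2|\le\uu$. This gives the statement about eigenvalues.
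\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
It suffices to extend Theorem~\ref{thm:eig} to scalar blocks, since the errors
of successive swaps accumulate in the usual way. Two scalars are swapped by one
Givens rotation and exchanged exactly.

Suppose that only $A_{22}$ is a scalar. Then \eqref{eq:syl} reads $Tx=c$, with
$T=\left[\begin{smallmatrix}\delta&a\\a'&\delta\end{smallmatrix}\right]$ and
$aa'<0$. Solve it by Cramer's rule. The determinant $\Lambda=\delta^2-aa'$
suffers no cancellation, so
\[
\hat x_1-x_1=O(\uu)\frac{|\delta c_1|+|ac_2|}{\Lambda},\qquad
\hat x_2-x_2=O(\uu)\frac{|\delta c_2|+|a'c_1|}{\Lambda}.
\]
The first entry of the residual is therefore
$O(\uu)(|c_1|+|\delta ac_2|/\Lambda)$. Since
$|ac_2|/\Lambda=O(|\hat x_1|+|\delta c_1|/\Lambda)$, this is
$O(\uu)(|c_1|+|\delta\hat x_1|)$. The second entry is symmetric. So the residual
is $D_1\hat x+E$, where $D_1$ is diagonal and
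$\|D_1\|+\|E\|=O(\uu)\|A\|$. Absorb $E$ into $A_{12}$, compute $Q$ from
$[-\hat x^\top,1]^\top$ by Householder QR, and finish as in steps 3 and 4,
restoring the scalar exactly. If only $A_{11}$ is a scalar, transpose $A$ and
reverse the order of its rows and columns.
\end{proof}

\section{Structure of the residual}\label{sec:res}
This section proves Proposition~\ref{prop:res}. Let $\|A\|=1$ and write
\[
A_{11}=\begin{bmatrix}\alpha_1&a\\a'&\alpha_1\end{bmatrix},\quad
A_{22}=\begin{bmatrix}\alpha_2&b'\\b&\alpha_2\end{bmatrix},\quad
A_{12}=C,\quad
T=\begin{bmatrix}\delta&a&-b&0\\a'&\delta&0&-b\\
-b'&0&\delta&a\\0&-b'&a'&\delta\end{bmatrix}.
\]
Here $\delta=\fl(\alpha_1-\alpha_2)$, so $T$ is the stored matrix. Let
$M=\|T\|_{\max}\lessapprox2$ and $x=\vecc X$, and put
\[
r=Tx-\vecc C=[r_{11},r_{21},r_{12},r_{22}]^\top .
\]
The left side of \eqref{eq:form} differs from the matrix $(r_{ij})$ by
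$\epsilon_0X$ with $|\epsilon_0|\le2\uu$. We will put this term into $D_2$. If
$X=0$, then $\hat X=0$ and $C=0$, and there is nothing to prove. So let $X\ne0$.

We may exchange the rows of $X$ (which exchanges $a$ and $a'$), exchange its
columns (which exchanges $b$ and $b'$), or transpose it (which exchanges $(a,a')$
and $(-b,-b')$). Each operation only permutes the equations and unknowns. The
inequalities in Lemmas~\ref{lem:gecp} and~\ref{lem:givens} and the form of
\eqref{eq:form} are unaffected. We may therefore assume that
\[
\xi:=|x_{11}|=\|X\|_{\max},\qquad|a|\ge|b|,
\]
and that the first pivot is not one of the two entries $-b$. Define
\[
l=\frac{x_{21}}{x_{11}},\qquad m=\frac{x_{12}}{x_{11}},\qquad
d=x_{22}-lm\,x_{11},\qquad v=[1,|l|,|m|,|lm|]^\top .
\]
Since $|d|\xi=\sigma_1(X)\sigma_2(X)$ and $\sigma_1(X)\le2\xi$, we have
$|d|\le2\bar\sigma$. Let $t\in(0,1]$ be the least number such that
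\begin{equation}\label{eq:t}
|\delta|,\ |al|,\ |bm|,\ |b'|\le tM,\qquad|a'|\le t^2M,\qquad|bb'|\le t^2M^2,
\end{equation}
and put $\mu=t^2M$. Then $\tau\lessapprox\uu\mu$, whichever block $\tau$ was
formed from. If $t<1$, then $M=|a|$ and hence $|l|\le t$.

We first bound $r$ in terms of $\mu$. Then we use the signs of $aa'$ and $bb'$
to bound $\mu$.

\subsection{Contribution from solving the linear system}
Put
\[
\pi=[3tM,\ 0,\ |b'|+2tM|m|,\ 0]^\top\ \text{ if }t\le\tfrac23,\qquad
\pi=0\ \text{ if }t>\tfrac23 .
\]

\begin{lemma}\label{lem:S}
We have $\|S\|_{\max}\lessapprox15M$, $\ |T|v\le\pi+7\mu\one$, and
$Sv\lessapprox\pi+59\mu\one$.
\end{lemma}

\begin{proof}
We suppress factors $1+O(\uu)$. The multipliers are at most $1$, and the active
entries at step $k$ are at most $2^{k-1}M$. So $S$ has entries at most $15M$ and
row sums at most $(4+6+8+8)M=26M$. The row sums of $|T|$ are at most $3M$. If
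$t>\frac23$, then $M<\frac94\mu$ and the lemma follows.

Let $t\le\frac23$. Then \eqref{eq:t} gives $|T|v\le\pi+3\mu\one$ directly. In
what follows, positions refer to the original ordering of $T$.

\emph{The pivots.} The first pivot is $a$, at $(1,2)$ or $(3,4)$. In either case
only the entries in rows $2,4$ and columns $1,3$ are updated. Afterwards the
entries $(2,1)$ and $(4,3)$ are at most $2t^2M\le\frac89M$, and the entries
$(2,3)$ and $(4,1)$ are at most $tM$. The second pivot is therefore an unchanged
entry of modulus $M$. It is the other copy of $a$, or, only if $|b|=M$, the
entry $(2,4)$ after $(1,2)$ or the entry $(1,3)$ after $(3,4)$.

So row 1 is always one of the first two pivot rows, and it has not been updated.
Hence row 1 of $S$ equals row 1 of $|T|$. The same holds for row 3, except for
the pivot sequence $(1,2),(2,4)$. These rows satisfy the claimed bound.

\emph{The other rows.} Put $s=\min\{1,tM/|b|\}$ and $w=[1,t,s,ts]^\top$. Then
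$v\le w\le\one$, and $s=t$ if $|b|=M$. Thus every row still to be treated has
$w_i\le t$. By \eqref{eq:t}, the scaled entries $T_{ij}w_j/(tMw_i)$ have modulus
at most $1$, with equality at the first two pivots. Elimination with a given
pivot sequence commutes with this scaling. So the scaled entries are at most $2$
after the first step and at most $6$ after the second. These two steps
contribute at most $3tMw_i$ and $10tMw_i$ to $(Sw)_i$, that is, at most $13\mu$
in total.

Each entry of the remaining $2\times2$ block, multiplied by the $w_j$ of its
column, is at most $6\mu$. The last multiplier is at most $1$. Hence the third
and fourth steps contribute at most $12\mu$ each. A replaced pivot adds only
$O(\uu)\mu$. Altogether $(Sv)_i\le(Sw)_i\le37\mu$.
\end{proof}

\subsection{Contribution from the QR factorization}
By Lemma~\ref{lem:givens},
$\hat x_{ij}=x_{ij}+O(\uu)(|x_{ij}|+\sigma_2(\hat X))$. Consequently
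\[
\sigma_2(\hat X)\le|\hat x_{22}-\hat x_{21}\hat x_{12}/\hat x_{11}|
\le|d|+O(\uu)\bigl(|d|+|lm|\xi+\sigma_2(\hat X)\bigr),
\]
and so $\sigma_2(\hat X)\lessapprox|d|+O(\uu)|lm|\xi$. Let $e_4$ be the fourth
unit vector. We have $|x|\le\xi v+|d|e_4$ and $|lm|\one\le v$. Therefore
\[
|x-\hat x|\lessapprox30\uu\,(\xi v+|d|e_4)+48\uu|d|\one .
\]
Lemma~\ref{lem:gecp} gives
$|r|\le\gamma_{12}S|\hat x|+|T||x-\hat x|+\tau\|\hat x\|_\infty\one$. Hence
\[
|r|\lessapprox\uu\bigl(\xi(12S+30|T|)v+(180+30+144)M|d|\one+\mu\xi\one\bigr).
\]
By Lemma~\ref{lem:S} and $M\lessapprox2$,
\begin{equation}\label{eq:r}
|r|\le43\uu\,\xi\pi+\beta\one,\qquad\beta=\uu\,(920\mu\xi+710|d|).
\end{equation}

\subsection{Use of the signs}
\begin{lemma}\label{lem:mu}
We have $\mu\xi\le21\bar\sigma$ and
$|b'|\xi\le4\bar\sigma+O(\uu)\,tM|x_{12}|$.
\end{lemma}

\begin{proof}
Let $f_{ij}=c_{ij}+r_{ij}$ be the entries of $Tx$. Direct substitution gives
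\begin{align*}
f_{21}-lf_{11}&=(a'-al^2)\,x_{11}-bd,\\
f_{12}-mf_{11}&=(bm^2-b')\,x_{11}+ad,\\
f_{11}&=(\delta+al-bm)\,x_{11}.
\end{align*}
Because $aa'<0$ and $bb'<0$, there is no cancellation in the first two
parentheses. The numbers $|c_{21}-lc_{11}|$, $|c_{12}-mc_{11}|$ and $|c_{11}|$
are at most $\sqrt2$. Put $h=\sqrt2+|d|\le3.5\bar\sigma$ and
\[
\eta=h/\xi+c_0\uu\,(h/\xi+\mu),
\]
where $c_0$ is a sufficiently large absolute constant. Insert \eqref{eq:r} into
the three identities. Note that $|l|tM\le\mu$ whenever $\pi\ne0$, and move the
term $43\uu|b'|$ in the second inequality to the left. We obtain
\begin{align}
|a'|+|a|l^2&\le\eta,\notag\\
|b'|+|b|m^2&\le\eta+O(\uu)\,tM|m|,\label{eq:bprime}\\
|\delta|&\le|al|+|bm|+\eta+O(\uu)\,tM.\notag
\end{align}
Multiply \eqref{eq:bprime} by $|b|\le M$ and use $|bm|\le tM$. After enlarging
$c_0$, this gives $|bb'|+b^2m^2\le M\eta$.

Let $y=\sqrt{\eta/M}$. We have shown that $|al|/M$, $|bm|/M$, $\sqrt{|a'|/M}$ and
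$\sqrt{|bb'|}/M$ are at most $y$. Moreover, $|b'|/M$ and $|\delta|/M$ are at most
$2y+y^2+O(\uu)t$. The minimality of $t$ yields
\[
t\le2y+y^2+O(\uu)t .
\]
If $y\le0.41t$, then $t\le1$ gives $2y+y^2\le0.99t$, a contradiction. Thus
$\mu=t^2M<5.95\eta$. Absorbing the term $c_0\uu\mu$, we find
$\mu\xi\le6h\le21\bar\sigma$. It follows that $\eta\xi\le4\bar\sigma$, and
\eqref{eq:bprime} gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Lemma~\ref{lem:mu} and $|d|\le2\bar\sigma$ give $\beta\le20740\,\uu\bar\sigma$.
If $t>\frac23$, take $E=(r_{ij})$.

Let $t\le\frac23$, so that $M=|a|\le1$. By \eqref{eq:r} and Lemma~\ref{lem:mu},
for $j=1,2$,
\[
|r_{1j}|\le129\uu\,tM|x_{1j}|+\beta+172\uu\bar\sigma,\qquad|r_{2j}|\le\beta .
\]
So we can write $r_{1j}=x_{1j}\epsilon_j+e_{1j}$ with
$|\epsilon_j|\le129\uu\,tM$ and $|e_{1j}|\le\beta+172\uu\bar\sigma$. Put
$e_{2j}=r_{2j}-x_{2j}\epsilon_j$. Since $|x_{2j}|\le t\xi+|d|$,
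\[
|e_{2j}|\le\beta+129\uu\,(\mu\xi+|d|)\le\beta+2967\uu\bar\sigma .
\]
Thus $(r_{ij})=X\diag(\epsilon_1,\epsilon_2)+E$ with
$\|E\|\le2\|E\|_{\max}\le4.8\cdot10^4\uu\bar\sigma$. Adding back the term
$\epsilon_0X$ gives \eqref{eq:form}. If $X$ was transposed at the outset, the
diagonal factor appears on the left instead of the right.
\end{proof}

\section{Error analysis for pencils}\label{sec:pencil}
This section proves Theorem~\ref{thm:pencil}. The scalings and permutations in
Algorithm~\ref{alg:pen} are exact, and we regard them as already applied. Thus
$\|A\|$ and $\|B\|$ are both of order one.

\subsection{The trailing block}
\begin{lemma}\label{lem:trail}
There are a real pencil $(\tilde A_{22},\tilde B_{22})$, entrywise within
relative distance $O(\uu)$ of $(A_{22},B_{22})$, and exact quantities
$\lambda,v,w,\zeta,w'$ with
\[
\tilde B_{22}v=w,\qquad\tilde A_{22}v=\lambda w,\qquad w=\zeta w'\ne0 .
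\]
The number $\lambda$ is nonreal and $O(1)$. The vectors $v$ and $w'$ are
normalized and nonreal. The values computed in steps 1--3 are entrywise
equivalent to these under $\simeq$.
\end{lemma}

\begin{proof}
Let $g_{ij},g,h,\omega_0$ be the stored numbers. Each $g_{ij}$ has relative error
at most $\uu$. By \eqref{eq:std}, the exact values $h_*$ and $g_*$ of
$(g_{11}-g_{22})/2$ and $g$ satisfy $|h_*|<g_*$. Hence, whether or not $h$ was
moved to an endpoint of $[-g,g]$,
\[
h=h_*+O(\uu)\max\{|g_{11}|,|g_{22}|\},\qquad
h^2+\omega_0^2=(1+O(\uu))\,g^2 .
\]
Define $\tilde G$ as follows. Keep $g_{12}$ and the diagonal entry used to form
$\lambda_0$, which is the one of smaller modulus. Determine the other two entries
by
\[
\tilde g_{11}-\tilde g_{22}=2h,\qquad\tilde g_{21}=-(h^2+\omega_0^2)/g_{12}.
\]
Then $\tilde G$ is entrywise within relative distance $O(\uu)$ of
$B_{22}^{-1}A_{22}$. Put $\tilde A_{22}=B_{22}\tilde G$ and
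$\tilde B_{22}=B_{22}$, and exchange these names if step 3 does so.

Let $\lambda_0$ and $\nu$ be the exact values of the expressions in step 2. Then
$\tilde Gv=\lambda_0v$ and $|\nu|^2=|\tilde g_{21}/g_{12}|\lessapprox1$. The real
and imaginary parts of $\lambda_0$ and $\nu$ are computed with small relative
errors. The second row of $\tilde Gv=\lambda_0v$ shows that
$\Im(\lambda_0\nu)=\tilde g_{22}\Im\nu$, so $\lambda_0\nu$ is computed correctly
up to $\simeq$. The other operations in step 3 are reciprocals and
multiplications by real numbers, and these preserve $\simeq$.
\end{proof}

From now on $\lambda,v,w,\zeta,w'$ are these exact quantities. The symbols
$K,c,l,d,e,f,\xi_j,\beta_j,x,\kappa,p,q,y_j,\eta_j$ denote stored numbers, and
$\hat z,\hat y$ are the computed vectors $z,y$.

\subsection{The right deflating subspace}
Put $\omega=|\Im\lambda|$ and $\rho=\|\Im v\|_\infty$. Using exact products,
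define
\[
z^\circ=[\xi_1,\ \beta_1\xi_2,\ \beta_1\beta_2v^\top]^\top,\qquad
\phi=\|\Im z^\circ\|_\infty,\qquad
\phi'=\|\Im[\xi_2,\ \beta_2v^\top]^\top\|_\infty .
\]
Both vectors appearing here are normalized. Lemma~\ref{lem:norm}(1) gives
\begin{equation}\label{eq:phi}
|\Im\beta_2|+|\beta_2|\rho=O(\phi'),\qquad
|\Im\beta_1|+|\beta_1|\phi'=O(\phi).
\end{equation}
Since $d$ and $k_{11}$ are nonzero, so are $\beta_1$ and $\beta_2$. Hence
$\phi>0$.

\begin{lemma}\label{lem:right}
Let $\tilde\kappa\simeq\kappa$ and $\tilde z=[x^\top,\tilde\kappa v^\top]^\top$.
Then $\tilde z$ and $\hat z$ are both of the form $z^\circ+\uu\la1,\phi\ra$, and
\[
(A_t-\lambda B_t)\,\tilde z=\uu\la1,\omega+\phi\ra .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and \eqref{eq:phi}, we have
$x_2-\beta_1\xi_2=\uu\la1,\phi\ra$ and
$\tilde\kappa-\beta_1\beta_2=\uu\la|\beta_1\beta_2|,\phi\ra$. Also
$|\beta_1\beta_2|\rho=O(\phi)$. The first claim follows. Since
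$A_t-\lambda B_t=\la1,\omega\ra$, it suffices to prove the second claim for
$z^\circ$.

Let $k=|k_{11}|=O(1)$. Then $K=\la k,\omega\ra$ and $c=\la1,\omega+\rho\ra$. The
errors made in forming them, including a replacement of $k_{11}$, are
$\uu\la1,\omega\ra$ and $\uu\la1,\omega+\rho\ra$. These errors contribute
$\uu\la1,\omega+\phi\ra$ to the residual. It remains to bound
\[
r_j=k_{j1}\xi_1+\beta_1(k_{j2}\xi_2+c_j\beta_2),\qquad j=1,2 .
\]
Applying \eqref{eq:rules} to either branch in the definition of $\nul$, we see
that a computed pair $(\xi,\beta)=\nul(d,e)$ satisfies
\begin{equation}\label{eq:null}
|e\beta|=O(|d|),\qquad
d\xi+e\beta=\uu\bigl\la|d|,\ |\Im d|+|\beta||\Im e|\bigr\ra .
\end{equation}

\emph{First row.} By \eqref{eq:phi}, $\Im f=O(\omega+\phi')$ and
\[
f=k_{12}\xi_2+c_1\beta_2+\uu\la k+|c_1\beta_2|,\ \omega+\phi'\ra .
\]
Apply \eqref{eq:null} to $\nul(k_{11},f)$. It gives $|f\beta_1|=O(k)$, and hence
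\begin{equation}\label{eq:c1}
|c_1\beta_1\beta_2|=O(k).
\end{equation}
With \eqref{eq:phi} it also gives
$k_{11}\xi_1+f\beta_1=\uu\la k,\omega+\phi\ra$. By \eqref{eq:phi} and
\eqref{eq:c1}, the rounding error in $f$, multiplied by $\beta_1$, has the same
form. Thus
\[
r_1=\uu\la k,\omega+\phi\ra .
\]
The factor $k$ in this bound is needed for the second row.

\emph{Second row.} We have $l=\la1,\omega/k\ra$, with rounding error
$\uu\la1,\omega/k\ra$. Put $s=\omega+\rho+\omega|c_1|/k$. Then
$d=\la1,\omega\ra$, $e=\la1,s\ra$, and
\[
k_{21}=lk_{11}+\epsilon_1,\qquad k_{22}=d+lk_{12}+\epsilon_2,\qquad
c_2=e+lc_1+\epsilon_3,
\]
where $\epsilon_1,\epsilon_2=\uu\la1,\omega\ra$ and $\epsilon_3=\uu\la1,s\ra$. A
replacement of $d$ is included in $\epsilon_2$. Therefore
\[
r_2=lr_1+\beta_1(d\xi_2+e\beta_2)
+\epsilon_1\xi_1+\epsilon_2\beta_1\xi_2+\epsilon_3\beta_1\beta_2 .
\]
The first term is
$\la1,\omega/k\ra\,\uu\la k,\omega+\phi\ra=\uu\la1,\omega+\phi\ra$. By
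\eqref{eq:phi} and \eqref{eq:c1}, we have $|\beta_1\beta_2|s=O(\omega+\phi)$.
So \eqref{eq:null} shows that the second term is $\uu\la1,\omega+\phi\ra$. The
last three terms have this form too, because $\xi_1$, $\beta_1\xi_2$ and
$\beta_1\beta_2$ are entries of $z^\circ$.
\end{proof}

\subsection{The left deflating subspace}
\begin{lemma}\label{lem:top}
Let $\tilde z$ be as in Lemma~\ref{lem:right}, and let
$\tilde y_t=[\tilde y_1,\tilde y_2]^\top$ with $\tilde y_j\simeq y_j$. Then
\[
B_t\tilde z-\tilde y_t=\uu\la1,\phi\ra,\qquad
A_t\tilde z-\lambda\tilde y_t=\uu\la1,\phi\ra .
\]
\end{lemma}

\begin{proof}
The vectors $p$ and $q$ are $\la1,\phi\ra$, and they differ from $B_t\tilde z$
and $A_t\tilde z$ by $\uu\la1,\phi\ra$. By Lemma~\ref{lem:right},
$q-\lambda p=\uu\la1,\omega+\phi\ra$. Put $y_t=[y_1,y_2]^\top$. We claim that
\begin{equation}\label{eq:y}
y_t-p=\uu\la1,0\ra,\qquad q-\lambda y_t=\uu\la1,\phi\ra,\qquad
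\omega\|y_t\|=O(\phi).
\end{equation}
In the first branch of step 6 we have $\omega=O(\phi)$ and $y_t=p$, so this is
clear. In the second branch $\phi=O(\omega)$. The formula for $y_t$ gives
$\|y_t\|=O(\phi/\omega)$ and $\Im(\lambda y_t)=\Im q+O(\uu\phi)$. The difference
$y_t-p$ is real, so
\[
(\Im\lambda)(y_t-p)=\Im(q-\lambda p)+O(\uu\phi)=O(\uu\omega).
\]
This proves \eqref{eq:y}.

Finally, $\tilde y_t-y_t=\uu\la\|y_t\|,\phi\ra$. By the last part of
\eqref{eq:y}, this difference is $\uu\la1,\phi\ra$ both before and after
multiplication by $\lambda$.
\end{proof}

\begin{lemma}\label{lem:left}
There are $\tilde\kappa\simeq\kappa$ and $\tilde y_j\simeq y_j$, $j=1,2$, with the
following property. Some multiple $y^\circ$ of
$\tilde y=[\tilde y_1,\tilde y_2,\tilde\kappa w^\top]^\top$ is normalized and
nonreal, and
\[
\hat y=y^\circ+\uu\la1,\|\Im y^\circ\|_\infty\ra .
\]
\end{lemma}

\begin{proof}
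Lemma~\ref{lem:prod} gives $\tilde\kappa\simeq\kappa$ such that
$y_3\simeq\tilde y_3:=\tilde\kappa\zeta\ne0$. Let $y_n$ be the divisor in step 7,
and let $\iota$ be its computed reciprocal.

If $n=3$, then $\iota\simeq1/\tilde y_3$. Lemma~\ref{lem:prod}, applied to
$\fl(y_j\iota)$, gives $\tilde y_j\simeq y_j$ with
$\eta_j\simeq\tilde y_j/\tilde y_3$ for $j=1,2$.

If $n=1$, apply Lemma~\ref{lem:prod} first to $\fl(\iota y_3)$. This gives
$\tilde\iota\simeq\iota$ with $\eta_3\simeq\tilde\iota\tilde y_3$. Put
$\tilde y_1=1/\tilde\iota\simeq y_1$. A second application, to $\fl(y_2\iota)$,
gives $\tilde y_2\simeq y_2$ with $\eta_2\simeq\tilde y_2\tilde\iota$. The case
$n=2$ is symmetric.

In all cases $\eta_j\simeq\tilde y_j/\tilde y_n$ for $j=1,2,3$. The vector
$y^\circ=\tilde y/\tilde y_n$ is normalized, and its last two entries form
$(\tilde y_3/\tilde y_n)w'$. Apply Lemma~\ref{lem:norm}(1) to $w'$. It shows that
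$y^\circ$ is nonreal and, with \eqref{eq:rules}, that the final multiplication in
step 7 has an error of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Take $\tilde\kappa$ and $\tilde y$ from Lemma~\ref{lem:left}, and let $\tilde z$
be the corresponding vector in Lemma~\ref{lem:right}. By Lemmas~\ref{lem:top}
and~\ref{lem:norm}(2), real perturbations of $A_t$ and $B_t$ of norm $O(\uu)$
remove the two residuals in Lemma~\ref{lem:top}. Perturb the trailing blocks as
in Lemma~\ref{lem:trail}. The resulting $\tilde A,\tilde B\in\mathcal T_4$
satisfy
\[
\tilde B\tilde z=\tilde y,\qquad\tilde A\tilde z=\lambda\tilde y .
\]
Since $\tilde A$ and $\tilde B$ are real, both map the real span of $\tilde z$
into that of $\tilde y$. The trailing parts of these vectors are nonzero
multiples of $v$ and $w'$, whose real and imaginary parts are linearly
independent. The two real spans are therefore the ranges of $[-X^\top,I]^\top$
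and $[-Y^\top,I]^\top$ for some real $X$ and $Y$. So \eqref{eq:crit} holds for
both $\tilde A$ and $\tilde B$.

By Lemma~\ref{lem:norm}(2), $\hat Z$ and $\hat Q$ are within $O(\uu)$ of
orthogonal matrices $Z$ and $Q$ whose first two columns span these subspaces.
Hence $(Q,Z)$ swaps $(\tilde A,\tilde B)$. Undoing the two scalings of step 1
makes the backward errors $O(\uu)\|A\|$ and $O(\uu)\|B\|$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Two $2\times2$ blocks can always be swapped stably by a direct method in working
precision, both in the real Schur form and in the generalized real Schur form.
For matrices the algorithm of Shao and Xu already achieves this, and a finishing
step keeps the eigenvalues accurate to the last digit.

Some questions remain. Our explicit constant is far above the acceptance
threshold of LAPACK, which is a small multiple of $\uu$, and we have not
evaluated the constants for pencils. We report no numerical experiments, and a
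practical code must also guard against overflow and underflow. Finally, we make
no claim about relative accuracy of the eigenvalues of a pencil, since in the
form \eqref{eq:std} a rounding of the entries can already destroy a small
imaginary part.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:reset}}
Comparing traces gives $|g-\alpha|\le2\epsilon$. The quantity
$\frac14(h_{11}-h_{22})^2+h_{12}h_{21}$ is invariant under similarity. For $N+D$
it lies in $[-\omega^2,-\omega^2+\epsilon^2]$, and for $H^*$ its first term lies
in $[0,\epsilon^2]$. Hence $|h^*_{12}h^*_{21}+\omega^2|\le\epsilon^2$, and
\[
|pq+\omega^2|\le2\epsilon|p'|+2\epsilon^2 .
\]
If $|p'|\le4\epsilon$, then $p,q,p',q'$ all have modulus at most $4\epsilon$, and
we are done. Otherwise $|pq+\omega^2|\le3\epsilon|p'|$. If $p'=p$, this says that
$|q-q'|\le3\epsilon$. If $p'\ne p$, then $|p'|=|q'|=\omega$ and
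$-pq\ge\omega(\omega-3\epsilon)>0$. So $p$ and $q$ have opposite signs, and
$\omega>|p|\ge|q|\ge\omega-3\epsilon$. The claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:norm}}
(1) The number $\beta$ is an entry of $\beta z$, so
$|\Im\beta|\le\|\Im(\beta z)\|_\infty$. Moreover,
\[
|\Re\beta||\Im z_j|\le|\Im(\beta z_j)|+|\Im\beta||z_j| ,
\]
and $|\Im\beta|\phi=O(|\Im\beta|)$. These bounds give the claim.

(2) The matrix $V=[\Re z,\Im z/\phi]$ has entries $O(1)$. One of its rows is
$[1,0]$ and another has the form $[*,\pm1]$. So its pseudoinverse has norm
$O(1)$. The same is true of $V'=[\Re z',\Im z'/\phi]=V+O(\uu)$. We may thus take
$\Delta=[\Re g,\Im g/\phi]\,V'^\dagger$.

Householder QR is columnwise backward stable~\cite[Theorem 19.4]{Hig02}. The
computed factor is therefore within $O(\uu)$ of an orthogonal matrix whose first
two columns span the range of a matrix $V'+O(\uu)$. Since $V'$ is well
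conditioned, an orthogonal transformation $I+O(\uu)$ carries that range to the
range of $V'$. \qed

\subsection{Proof of Lemma~\ref{lem:prod}}
By \eqref{eq:rules},
\[
\fl(\kappa\hat\zeta)-\kappa\zeta
=\uu\bigl\la|\kappa\zeta|,\ |\kappa||\Im\zeta|+|\Im\kappa||\zeta|\bigr\ra .
\]
Write the imaginary part of this error as $t_1\Im\zeta+t_2|\zeta|$, with real
numbers $t_1=O(\uu|\kappa|)$ and $t_2=O(\uu|\Im\kappa|)$. Put
$\tilde\kappa=\kappa+t_1+it_2\bar\zeta/|\zeta|$. Then
$\tilde\kappa\simeq\kappa$. The product $\tilde\kappa\zeta$ has the same
imaginary part as $\fl(\kappa\hat\zeta)$, and the two differ by
$O(\uu)|\kappa\zeta|$. \qed

\end{document}
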